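\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}

\begin{document}

\title[A spectral formula for growth and spread]{Super-Brownian motion with arbitrary radial mass creation --- a spectral formula for growth and spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the almost sure growth of super-Brownian motion in $\R^d$ when the mass creation term $\beta$ is any nonnegative radial function of at most polynomial size and the generalized principal eigenvalue $\lambda_c$ is positive, possibly infinite. No monotonicity, scaling or stationarity of $\beta$ is assumed.

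The answer is a closed formula in the radial solution of the linear equation $\frac12\Delta\varphi+\beta\varphi=\lambda\varphi$. Each spectral level $\lambda$ starts to contribute to the population only after an explicit deterministic delay $\Theta(\lambda)$. We obtain the total mass, the local mass, and the time needed to reach a given distance, all up to a time shift of order $t^{3/4}$. An integral test for explosion follows. For $\beta(x)=|x|$ the local mass is $\exp\{(\frac{3-2\sqrt2}{6}+o(1))t^3\}$ on local survival, which answers a question of Chen and Engl\"ander on the logarithmic scale.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
Let $X$ be the $(\frac12\Delta,\beta,\alpha;\R^d)$-superdiffusion, that is, the measure-valued branching process associated with $\frac12\Delta u+\beta u-\alpha u^2$. Its mass diffuses, is created at rate $\beta$, and fluctuates with intensity $\alpha$. Let $B_r$ be the open ball of radius $r$ about the origin, and let $\lambda_c(r)$ be the principal Dirichlet eigenvalue of $\frac12\Delta+\beta$ on $B_r$. The function $\lambda_c(\cdot)$ is continuous and strictly increasing. Its limit $\lambda_c$ at infinity is the generalized principal eigenvalue. The following is in force throughout.

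\begin{assumption}\label{A}
The functions $\alpha>0$ and $\beta\ge0$ are locally H\"older continuous, $\beta$ is radial, $\lambda_c\in(0,\infty]$, and for some $C,k>0$,
\[
\alpha(x)+\alpha(x)^{-1}+\beta(x)\le C(1+|x|)^k,\qquad x\in\R^d .
\]
\end{assumption}

We start $X$ from $\delta_0$. We write $|X_t|$ for the total mass, $\zeta_r$ for the first time at which mass reaches $\partial B_r$, and
\[
S:=\Big\{\limsup_{t\to\infty}X_t(B_r)>0\ \text{ for some } r\Big\}
\]
for the event of local survival. We say that $X$ \emph{explodes} if $\zeta_\infty:=\lim_r\zeta_r$ is finite with positive probability.

\subsection{Motivation}
A finite positive $\lambda_c$ is the exponential rate of local growth \cite{Pi,EK}. Chen and Engl\"ander \cite{CE} asked what takes its place when $\lambda_c=\infty$. They constructed the process in this regime and proposed the `$p$-generalized principal eigenvalue', which yields upper bounds for the local mass. For $d=1$ and $\alpha=\beta=1+|x|^p$, they also derived the growth of the total mass from known results on branching Brownian motion. They left the growth of the local mass as an open problem, even for $\beta(x)=|x|$.

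The difficulty is that the expected mass is carried by events which almost surely do not occur. The known almost sure results for spatial branching get around this by using a special structure of the potential.
\begin{itemize}
\item For $\beta(x)=|x|^p$ on the line, the structure is scaling. The extremal particle was found in \cite{HH}, and the growth of the population in \cite{BBHH,BBHHR}.
\item For random environments it is stationarity. See \cite{CD,HRS} for bounded potentials, and \cite{OR} for Pareto potentials on the lattice.
\item For potentials that vanish at infinity it is the presence of one dominant eigenvalue \cite{Er,Sh}.
\end{itemize}
For the related Fisher--KPP equation in general bounded media, \cite{BN} gives upper and lower spreading speeds, which need not agree. We know of no earlier formula for the almost sure growth that applies to a general unbounded potential. This paper gives one for all the potentials in Assumption \ref{A}.

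\subsection{Main results}
Let $\varphi(r,\lambda)$ be the solution of
\begin{equation}\label{ode}
\tfrac12\varphi''+\tfrac{d-1}{2r}\varphi'+\beta\varphi=\lambda\varphi,\qquad \varphi(0,\lambda)=1,\quad\varphi'(0,\lambda)=0,
\end{equation}
and let $R(\lambda)\in(0,\infty]$ be its first zero. Thus $r<R(\lambda)$ if and only if $\lambda_c(r)<\lambda$. For such $r$ put
\[
g(r,\lambda):=\log\varphi(r,\lambda),\qquad I(r,\lambda):=g(r,\lambda)-\lambda\,\partial_\lambda g(r,\lambda),
\]
and define
\begin{gather*}
D(r,\lambda):=\max_{a\le r,\ a<R(\lambda)}I(a,\lambda),\\
D(\lambda):=\max_{a<R(\lambda)}I(a,\lambda),\qquad M(\lambda):=\max_{a<R(\lambda)}g(a,\lambda)\qquad(\lambda<\lambda_c).
\end{gather*}
Fix any $\lambda_0\in(0,\lambda_c)$. The results are stated in terms of the functions
\begin{equation}\label{tau}
\tau(r):=\int_{\lambda_0}^\infty D(r,\mu)\frac{\dd\mu}{\mu^2},\qquad
\Theta(\lambda):=\int_{\lambda_0}^\lambda D(\mu)\frac{\dd\mu}{\mu^2},
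\end{equation}
\begin{equation}\label{Gamma}
\Gamma_i(t):=\sup_{\lambda_0\le\lambda<\lambda_c}\big\{\lambda\,(t-\Theta(\lambda))-iM(\lambda)\big\},\qquad i=1,2 .
\end{equation}
None of them involves $\alpha$. A different choice of $\lambda_0$ changes $\tau$ and $\Theta$ by bounded amounts.

\begin{thm}[Existence and spread]\label{T1}
The process does not explode if and only if $\tau(\infty)=\infty$, and this holds if and only if
\begin{equation}\label{test}
\int^\infty\frac{\dd r}{\sqrt{\lambda_c(r)}}=\infty .
\end{equation}
In that case $P_{\delta_0}(S)>0$, and there is a constant $C$ such that, almost surely on $S$, for all large $r$,
\[
\tau(r)-C\log\tau(r)\le\zeta_r\le\tau(r)+C\tau(r)^{3/4}.
\]
\end{thm}

\begin{thm}[Global and local growth]\label{T2}
Assume \eqref{test}, and let $B$ be a nonempty bounded open set. Then $\Gamma_1$ and $\Gamma_2$ are finite, and there is a constant $C$ such that, almost surely on $S$, for all large $t$,
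\begin{align*}
\Gamma_1(t-Ct^{3/4})&\le\log|X_t|\le\Gamma_1(t+Ct^{1/2}),\\
\Gamma_2(t-Ct^{3/4})&\le\log X_t(B)\le\Gamma_2(t+Ct^{1/2}).
\end{align*}
\end{thm}

Here is how to read the formula. The ground state of the ball with eigenvalue $\lambda$, normalized to have maximum one, equals $e^{-M(\lambda)}$ at the origin. So the level $\lambda$ contributes roughly $e^{\lambda t-M(\lambda)}$ to the expected total mass and $e^{\lambda t-2M(\lambda)}$ to the expected local mass. Theorem \ref{T2} says that almost surely it contributes the same amounts, but $\Theta(\lambda)$ units of time later. To see where the delay comes from, weight the mass arriving at $\partial B_a$ at time $s$ by $e^{-\lambda s}$. The mean arrival time is then $\partial_\lambda g(a,\lambda)$, and the expected mass arriving at about that time is roughly $e^{-I(a,\lambda)}$. Thus $D(\lambda)$ measures the narrowest bottleneck met at level $\lambda$, and $\Theta$ adds up the time spent in getting through these bottlenecks.

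If $\lambda_c<\infty$, then $\Gamma_i(t)\sim\lambda_ct$. In general, the functions $\Gamma_i$ take over the role of $\lambda_c t$. The test \eqref{test} extends the theorem of It\^o and McKean \cite{IM} that branching at rate $|x|^p$ is explosive exactly when $p>2$.

The formula is easy to evaluate in examples. The next one allows the potential to oscillate between $0$ and $|x|^p$ over unit distances, so that it has no pointwise scaling limit.

\begin{cor}[Oscillating powers]\label{C1}
Suppose that $\beta(x)=|x|^p(V(|x|)+o(1))$ as $|x|\to\infty$, where $0<p\le2$ and $V\ge0$ is continuous, periodic and not identically zero. Write $\langle\cdot\rangle$ for the mean over a period. Put $v_*=(\max V)^{-1/p}$, $\gamma=\frac12+\frac1p$ and
\[
A=\sup_{w<v_*}\int_0^w\Big\langle\frac{1-2v^pV}{\sqrt{2(1-v^pV)}}\Big\rangle\dd v,\qquad
A'=\int_0^{v_*}\big\langle\sqrt{2(1-v^pV)}\big\rangle\dd v .
\]
Then the following hold almost surely on $S$, for $B$ as in Theorem \ref{T2}.
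\begin{enumerate}
\item If $p<2$, then $\log|X_t|\sim K_1t^{\frac{2+p}{2-p}}$ and $\log X_t(B)\sim K_2t^{\frac{2+p}{2-p}}$, where
\[
K_i=\frac{2-p}{2+p}\Big(\frac{\gamma A}{\gamma-1}+i\gamma A'\Big)^{-\frac{2p}{2-p}} .
\]
\item If $p=2$, then $\log\log|X_t|\sim\log\log X_t(B)\sim t/A$.
\end{enumerate}
\end{cor}

\subsection{Outline}
Section \ref{S2} recalls the construction of $X$ and collects comparison estimates. Section \ref{S3} studies equation \eqref{ode}. The upper bounds on growth and speed are proved in Section \ref{S4}, and the lower bounds in Section \ref{S5}. Section \ref{S6} contains the proof of Corollary \ref{C1} and examples.

Several ideas are borrowed. That a path can be used only if the expected population along it never becomes small is the principle behind \cite{BBHHR}. Describing a spatial medium through Laplace transforms of hitting times goes back to G\"artner and Freidlin \cite{GF}. Monotone exponential tilts which change only when the population is exhausted appear for time-inhomogeneous branching in \cite{BK,Ma}. The L\'evy measure of a hitting time used in Lemma \ref{cross} is due to Kent \cite{Ke}. What is new is the formula \eqref{tau}--\eqref{Gamma}, and a proof of it that uses nothing about the shape of $\beta$. In particular, the tilt may come very close to an eigenvalue, where hitting times are not concentrated.

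\section{Preliminaries}\label{S2}

\subsection{Notation}
Positive constants $c,C$ may change from line to line. They depend only on $d,\alpha,\beta,\lambda_0$, and on the set $B$ when one is fixed. Radial functions are identified with functions of the radius. Under $\P_z$, $Y$ is a Brownian motion started at $z$, and $H_b$ is its exit time from $B_b$. We put
\[
T^b_sf(z):=\E_z\big[e^{\int_0^s\beta(Y_u)\dd u}f(Y_s);\,s<H_b\big].
\]
Let $R_0:=R(\lambda_0)$ and $\phi_0:=\varphi(\cdot,\lambda_0)1_{B_{R_0}}$. Fix $r_0\in(0,1]$ with $\lambda_c(r_0)<0$. For $y>0$, let $\psi_y$ be a continuous radial function with values in $[0,1]$, which equals $1$ on $[y+\frac14,y+\frac34]$ and $0$ outside $[y,y+1]$.

\subsection{The process}
Consider the equation
\begin{equation}\label{E}
\partial_su=\tfrac12\Delta u+\beta u-\alpha u^2 .
\end{equation}
The coefficients are bounded on balls, so the theory of exit measures applies; see \cite{Dy,EP}. It provides, on one probability space, the times $\zeta_r$ and the superdiffusions $X^r$ killed at $\partial B_r$, which increase with $r$. For finite measures $\nu$ with compact support in $B_r$ and bounded $f,\tilde f\ge0$,
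\begin{equation}\label{LL}
E_\nu\exp\Big(-\langle f,X^r_t\rangle-\int_0^t\langle\tilde f,X^r_s\rangle\dd s\Big)=e^{-\langle u(t),\nu\rangle}.
\end{equation}
Here $u$ solves \eqref{E} in $B_r$ with the source term $\tilde f$ added, with initial value $f$ and boundary value $0$. Moreover,
\begin{equation}\label{hit}
P_\nu(\zeta_r>t)=e^{-\langle u_r(t),\nu\rangle},
\end{equation}
where $u_r$ is the increasing limit of the solutions of \eqref{E} in $B_r$ with initial value $0$ and boundary value $n\to\infty$.

Set $X:=\lim_rX^r$, so that $X_t=X^r_t$ for $t<\zeta_r$. For continuous $f\ge0$ with compact support, monotone convergence gives
\begin{equation}\label{LL2}
E_\nu e^{-\langle f,X_t\rangle}=e^{-\langle S_tf,\nu\rangle},
\end{equation}
where $S_tf$ is the minimal nonnegative solution of \eqref{E} on $\R^d$ with initial value $f$. Suppose that $\zeta_\infty=\infty$ almost surely for every compactly supported $\nu$. Then, by localization, $X$ is a weakly continuous strong Markov process whose values are finite measures with compact support. By \eqref{LL2} it is the process of \cite{CE} whenever the latter is defined.

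\subsection{Comparison estimates}
We use the comparison principle for \eqref{E} on bounded domains \cite[Proposition 7.2]{EP} freely. Lowering $\beta$ or raising $\alpha$ lowers the solution. Suppose that $v$ solves \eqref{E} in a bounded domain during a time interval of length $s$, with bounded nonnegative data. Let $\tilde v$ solve the linear equation ($\alpha=0$) with the same data. The Feynman--Kac formula gives
\begin{equation}\label{FK}
\tilde v\,\exp\big(-s\sup(\alpha v)\big)\le v\le\tilde v .
\end{equation}

\begin{lem}[Local bounds]\label{local}
\begin{enumerate}
\item[(a)] If $f,\tilde f\le1$, the function $u$ in \eqref{LL} satisfies $u(s,z)\le C(1+|z|)^C$. So does $u_r(s,z)$ for $|z|\le r-1$.
\item[(b)] Let $u\ge0$ solve \eqref{E} on $\R^d$. Let $r\ge r_0$ and $L>0$. If $u\ge\theta$ on $[s_0,s_1]\times\partial B_r$, then $u(s,z)\ge c_L\min\{\theta,(1+r)^{-k}\}$ for $s\in[s_0+1,s_1]$ and $||z|-r|\le L$.
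\item[(c)] If $t$ is large, $y\ge r_0$ and $\theta\le(t+y)^{-k-1}$, then $S_s(\theta\psi_y)\ge\theta t^{-d}$ on $\partial B_y$ for $1\le s\le2t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On the unit ball about $z$, the function $z'\mapsto C(1+|z|)^C(1-|z'-z|^2)^{-2}$ is a stationary supersolution, also in the presence of a source bounded by $1$.

(b) Replace $\beta$ by $0$, and solve for one unit of time in $\{0<||z'|-r|<L+2\}$. Take the value $\min\{\theta,(1+r)^{-k}\}$ on $\partial B_r$, and zero data elsewhere. Then $\alpha v\le C_L$. The motion from $z$ hits $\partial B_r$ in time, without leaving the domain earlier, with probability at least $c_L$. Apply \eqref{FK}.

(c) Replace $\beta$ by $0$ and solve in $B_{y+t}$. Then $\alpha v\le C/t$. For $|z|=y$ we have $\E_z[\psi_y(Y_s);s<H_{y+t}]\ge ct^{-d/2}$. Apply \eqref{FK}.
\end{proof}

\begin{lem}[Persistence of mass]\label{persist}
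Suppose that $\zeta_\infty=\infty$ almost surely for all compactly supported initial measures.
\begin{enumerate}
\item[(a)] For concentric balls $B'\Subset B''$ there is $\chi=\chi(B',B'')\in(0,1)$ such that $\nu(\overline{B'})\ge\mathfrak m$ implies
\[
P_\nu\Big(\inf_{s\le1}X_s(B'')<\chi\mathfrak m\Big)\le e^{-\chi\mathfrak m}.
\]
For $r\ge1$ one can take $\chi(B_r,B_{r+1})=(2r)^{-C}$.
\item[(b)] We have $P_{\delta_0}(S)>0$. Almost surely on $S$, $X_s(B_{R_0})\ge e^{\lambda_0s/3}$ for all large $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w(s,z)=\eta e^{\omega s}\phi(z)$, where $\phi$ is positive in a ball and zero elsewhere. Suppose that $\partial_sw+\frac12\Delta w+\beta w\ge\alpha w^2$ in this ball, on some time interval starting at $0$. Comparison gives $S_{s'}(w(s+s'))\ge w(s)$. Hence $e^{-\langle w(s),X_s\rangle}$ is a supermartingale on that interval, and
\begin{equation}\label{doob}
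P_\nu\big(\langle w(s),X_s\rangle\le\tfrac12\langle w(0),\nu\rangle\text{ for some }s\big)\le e^{-\langle w(0),\nu\rangle/2}.
\end{equation}

For (a), let $\phi$ be the ground state of $\frac12\Delta$ on $B''$, with maximum $1$ and eigenvalue $1-\omega$. Take $\eta=e^{-\omega}/\sup_{B''}\alpha$ and $s\le1$. When $B''=B_{r+1}$, $\omega$ is bounded and $\phi\ge c/r$ on $B_r$.

For (b), take $\phi=\phi_0$, $\omega=-\lambda_0/2$, and $\eta$ small. Let $S'\subset S$ be the event $\liminf_se^{-\lambda_0s/2}\langle\phi_0,X_s\rangle>0$. By \eqref{doob} and the Markov property at time $1$,
\[
P_\nu(S')\ge1-\exp\big(-\langle S_1(\eta\phi_0/2),\nu\rangle\big).
\]
The function $S_1(\eta\phi_0/2)$ is continuous and strictly positive. So $P_{\delta_0}(S')>0$, and L\'evy's zero--one law shows that $S=S'$ almost surely.
\end{proof}

\section{The radial Schr\"odinger equation}\label{S3}

\subsection{Basic properties}
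From now on the spectral parameter is at least $\lambda_0$. A dot denotes $\partial_\lambda$. We write
\[
m:=\partial_rg,\qquad I_\kappa:=g-\kappa\lambda\dot g\quad(\tfrac12\le\kappa\le1),
\]
so that $I_1=I$. For $|z|\le b<R(\lambda)$, the Feynman--Kac formula reads
\begin{equation}\label{laplace}
\E_z\exp\int_0^{H_b}(\beta(Y_s)-\lambda)\dd s=\frac{\varphi(|z|,\lambda)}{\varphi(b,\lambda)} .
\end{equation}
The function $\varphi(b,\cdot)$ is entire of order $\frac12$. Its zeros are simple, and they are the radial Dirichlet eigenvalues $\lambda_c(b)=\ell_1(b)>\ell_2(b)>\cdots$ of $B_b$. Each $\ell_j(b)$ increases with $b$. Hadamard's factorization gives
\begin{equation}\label{product}
\frac{\varphi(b,\lambda')}{\varphi(b,\lambda)}=\prod_j\frac{\lambda'-\ell_j(b)}{\lambda-\ell_j(b)},\qquad
\dot g(b,\lambda)=\sum_j\frac1{\lambda-\ell_j(b)}\ge\frac1{\lambda-\lambda_c(b)} .
\end{equation}
Differentiating \eqref{ode} in $\lambda$ gives
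\begin{equation}\label{mdot}
\dot m(r,\lambda)=2\int_0^r\Big(\frac{\varphi(\rho,\lambda)}{\varphi(r,\lambda)}\Big)^2\Big(\frac\rho r\Big)^{d-1}\dd\rho .
\end{equation}

\begin{lem}[Estimates on $\varphi$]\label{odelem}
\begin{enumerate}
\item[(a)] On $[0,R(\lambda))$ we have $m\le\sqrt{2\lambda}$, $\dot m\ge0$ and $\ddot m\le0$. On $[r_0,R(\lambda))$ we have $\dot m\ge c/\sqrt\lambda$.
\item[(b)] If $a\le b<R(\lambda)$, then
\[
\varphi(a,\lambda)\le C(1+b)^C\Big(1+\frac1{\lambda-\lambda_c(b)}\Big)\varphi(b,\lambda).
\]
\item[(c)] If $y\ge r_0$ and $\lambda\ge C(1+y)^k$, then $\varphi(\cdot,\lambda)\ge1$ on $[0,y]$, and the maximum of $I_\kappa(\cdot,\lambda)$ over $[0,y]$ is attained at $y$.
\end{enumerate}
\end{lem}

\begin{proof}
By Sturm comparison, raising $\beta$ lowers $m$. By \eqref{mdot} it therefore raises $\dot m$. For a constant potential $\bar\beta<\lambda$, put $\omega=\sqrt{2(\lambda-\bar\beta)}$. Then $m=\omega F_1(\omega r)$ and $\dot m=\omega^{-1}F_2(\omega r)$. Here $F_1\le1$ is a ratio of modified Bessel functions, and $F_2$ is given by \eqref{mdot}. Both functions are continuous, bounded and positive on $(0,\infty)$, and both tend to $1$ at infinity.

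Comparison with $\bar\beta=0$ gives (a), except for $\ddot m\le0$. That inequality follows from \eqref{product} and the monotonicity of the $\ell_j$.

For (c), compare with $\bar\beta=\max_{[0,y]}\beta\le\lambda/4$. This gives $m\ge0$ and
\[
\partial_rI_\kappa\ge m-\lambda\dot m\ge\omega\,(F_1-\tfrac23F_2)(\omega r)\quad\text{on }[0,y].
\]
The function $F_1-\frac23F_2$ is bounded and tends to $\frac13$. Its integral over $[\omega a,\omega y]$ is therefore nonnegative for every $a\le y$, once $\omega y$ is large.

For (b), let $s_0=(1+\max_{B_b}\beta)^{-1}$. Then $T^b_s1\le e$ for $s\le s_0$, and $\|T^b_{s_0}\|_{L^2\to L^\infty}\le Cs_0^{-d/4}$. Together with the $L^2$ bound, this yields
\begin{equation}\label{semigroup}
T_s^b1\le C(1+b)^Ce^{s\max(\lambda_c(b),0)},\qquad s\ge0 .
\end{equation}
The left side of \eqref{laplace} is at most $1+\int_0^\infty e^{-\lambda s}T^b_s\beta(z)\dd s$, and (b) follows.
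\end{proof}

By (a), $I(a,\cdot)$ is nondecreasing, and hence so are $D(r,\cdot)$ and $D(\cdot)$. Also $D\ge0$ and $M\ge0$, because $g(0,\cdot)=0$. For $a<R(\lambda)$ and $\lambda<\lambda'\le\infty$,
\begin{equation}\label{gI}
\frac{g(a,\lambda)}\lambda-\frac{g(a,\lambda')}{\lambda'}=\int_\lambda^{\lambda'}I(a,\mu)\frac{\dd\mu}{\mu^2},
\end{equation}
where the second term on the left is zero if $\lambda'=\infty$.

Fix $\kappa$ and $r\in(0,\infty]$. If $r=\infty$, consider only $\lambda<\lambda_c$. We denote by $a(\lambda)$ the \emph{largest maximizer} of $I_\kappa(\cdot,\lambda)$ over $\{a\le r,\ a<R(\lambda)\}$. It exists, since $I_\kappa(a,\lambda)\to-\infty$ as $a\uparrow R(\lambda)<\infty$. The function $a(\cdot)$ is nondecreasing, because the domain grows with $\lambda$ and
\[
\partial_\lambda\partial_aI_\kappa=(1-\kappa)\dot m-\kappa\lambda\ddot m\ge0 .
\]

\begin{lem}[Size of $\tau$]\label{taulem}
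The function $\tau$ is nondecreasing and Lipschitz, and
\[
c\int_0^r\frac{\dd\rho}{\sqrt{\lambda_c(\rho)\vee\lambda_0}}-C\le\tau(r)\le C\int_0^r\frac{\dd\rho}{\sqrt{\lambda_c(\rho)\vee\lambda_0}} .
\]
In particular,
\begin{equation}\label{rtau}
r\le C(1+\tau(r))\sqrt{\lambda_c(r)\vee\lambda_0},
\end{equation}
and \eqref{test} is equivalent to $\tau(\infty)=\infty$. Under \eqref{test}, the functions $\Gamma_i$ are finite and convex.
\end{lem}

\begin{proof}
Since $\partial_aI\le\sqrt{2\lambda}$, the function $D(\cdot,\lambda)$ is $\sqrt{2\lambda}$-Lipschitz, and $D(r,\lambda)\le\sqrt{2\lambda}\,(r\wedge R(\lambda))$. The Lipschitz property and the upper bound follow, because
\[
\int_{\lambda_0}^\infty(r\wedge R(\mu))\,\mu^{-3/2}\dd\mu=2\int_0^r(\lambda_c(\rho)\vee\lambda_0)^{-1/2}\dd\rho .
\]

For the lower bound, let $y=r\wedge R(\mu)$. Lemma \ref{odelem}(b) gives $g(y,2\mu)\ge-C\log(2+y)$. By Lemma \ref{odelem}(a), $g(y,3\mu)\ge cy\sqrt\mu$ whenever $y$ exceeds a constant $y_0$. For $L>3$, \eqref{gI} gives
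\[
\frac{g(y,3\mu)}{3\mu}\le\frac{D(r,L\mu)}{3\mu}+\frac{Cy}{\sqrt{L\mu}} .
\]
Fixing $L$ large, we get $D(r,L\mu)\ge c\sqrt\mu\,(r\wedge R(\mu)-y_0)$ for all $\mu\ge\lambda_0$. Integrate against $\mu^{-2}\dd\mu$.

Finally, $\Gamma_i$ is a supremum of affine functions, and it is clearly finite if $\lambda_c<\infty$. If $\lambda_c=\infty$, then $\Theta(\infty)\ge\tau(r)$ for every $r$. So \eqref{test} implies $\Theta(\infty)=\infty$, and $\Gamma_i$ is again finite.
\end{proof}

We will also use the obvious bounds
\begin{equation}\label{Gobv}
\Gamma_i(t)\ge\lambda_0t-C,\qquad\Gamma_i(t+1)\ge\Gamma_i(t)+\lambda_0 .
\end{equation}

\subsection{Crossing a shell in a prescribed time}
The next estimate is a lower bound of Cram\'er type. It is uniform in $\beta$, and it loses only a polynomial factor when $\lambda$ is close to an eigenvalue.

\begin{lem}[Crossing estimate]\label{cross}
Let $0<a<b<R(\lambda)$ and $\delta>0$. Put $s=\dot g(b,\lambda)-\dot g(a,\lambda)$ and $\rho_0=\lambda-\lambda_c(b)$. For $|z|=a$,
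\begin{multline*}
\E_z\big[e^{\int_0^{H_b}\beta(Y_u)\dd u};\,|H_b-s|\le\delta\big]\\
\ge\tfrac18\min(1,\rho_0\delta)^2\exp\big\{\lambda s-g(b,\lambda)+g(a,\lambda)-\lambda\delta-32(s/\delta)^2\big\}.
\end{multline*}
\end{lem}

\begin{proof}
Let $\mathbb Q$ be the probability measure whose density with respect to $\P_z$ is proportional to $\exp\int_0^{H_b}(\beta(Y_u)-\lambda)\dd u$. By \eqref{laplace} it suffices to prove that
\[
\mathbb Q(|H_b-s|\le\delta)\ge\tfrac18\min(1,\rho_0\delta)^2e^{-32(s/\delta)^2}.
\]
Let $\Pi$ be the sum over $j$ of the Lebesgue measures on $[\lambda-\ell_j(b),\lambda-\ell_j(a)]$. It is carried by $[\rho_0,\infty)$. By \eqref{laplace} and \eqref{product}, for $\xi\ge0$,
\[
-\log\E^{\mathbb Q}e^{-\xi H_b}=\int\Big(\frac1\rho-\frac1{\rho+\xi}\Big)\Pi(\mathrm d\rho).
\]
Thus $H_b$ is infinitely divisible, with no drift and with L\'evy density $x\mapsto\int e^{-\rho x}\Pi(\mathrm d\rho)$. Its mean is $\int\rho^{-2}\Pi(\mathrm d\rho)=s$.

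Split $\Pi$ at $\rho_*=16s/\delta^2$. Then $H_b$ has the law of a sum $H'+H''$ of independent variables, corresponding to $\rho\ge\rho_*$ and to $\rho<\rho_*$. Call their means $s'$ and $s''$. The variance of $H'$ is at most $2s/\rho_*=\delta^2/8$. So $|H'-s'|\le\delta/2$ with probability at least $\frac12$.

The variable $H''$ is compound Poisson with total rate at most $\rho_*s$. If $s''\le\delta/2$, we ask that it make no jump, which has probability at least $e^{-\rho_*s}$. If $s''>\delta/2$, we ask for exactly one jump, of size in $[s''-\delta/2,s'']$. This has probability at least
\[
e^{-\rho_*s}\cdot\tfrac\delta2\,e^{-\rho_*s}\,\Pi([\rho_0,\rho_*))\ge\tfrac\delta2\,e^{-2\rho_*s}\rho_0^2s''\ge\tfrac14(\rho_0\delta)^2e^{-2\rho_*s}.
\]
In both cases $|H''-s''|\le\delta/2$.
\end{proof}

\section{Upper bounds on speed and growth}\label{S4}

In this section $\kappa=1$. The delay is produced by repeated use of the following observation.

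\begin{lem}[Descent in the spectral parameter]\label{descent}
Let $\lambda<\lambda'$, $a<R(\lambda)$ and $P\ge1$. Suppose that $v\ge0$ satisfies $\partial_sv\le\frac12\Delta v+\beta v$ in $B_a$, that $v(0,\cdot)=0$, and that
\[
v(s,\cdot)\le\min\big\{P,\ e^{\lambda'(s-\vartheta)}\varphi(a,\lambda')\big\}\quad\text{on }\partial B_a,\quad s\ge0 .
\]
Then $v(s,\cdot)\le e^{\lambda(s-\vartheta')}\varphi(\cdot,\lambda)$ on $\overline{B_a}$, where
\[
\vartheta'=\vartheta+\big(I(a,\lambda)-\log P\big)\Big(\frac1\lambda-\frac1{\lambda'}\Big).
\]
\end{lem}

\begin{proof}
Bound the minimum by the geometric mean with weights $1-\lambda/\lambda'$ and $\lambda/\lambda'$. By \eqref{gI} and the monotonicity of $I(a,\cdot)$, this gives the claim on $\partial B_a$. The claimed bound solves the linear equation, so the maximum principle finishes the proof. (If $a=0$, read $\partial B_a=\overline{B_a}=\{0\}$.)
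\end{proof}

\subsection{The spread}

\begin{proposition}\label{spreadup}
For all $r\ge2$ and $s\ge0$,
\[
P_{\delta_0}(\zeta_r\le s)\le u_r(s,0)\le C(1+\tau(r))^Ce^{\lambda_0(s-\tau(r))}.
\]
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{hit}. Since $\tau$ is Lipschitz, it is enough to bound $v=u_{r+1}$ in terms of $\tau(r)$, for $r\ge1$. Let $a(\lambda)$ be the maximizer in $D(r,\lambda)$. By \eqref{rtau}, $a(\lambda)\le C(1+\tau(r))\sqrt\lambda$. Lemma \ref{local}(a) therefore gives
\[
v\le P(\lambda):=C(1+\tau(r))^C(1+\lambda)^C\quad\text{on }\overline{B_{a(\lambda)}}.
\]

Let $q>1$ and $\lambda_j=\lambda_0q^j$. For large $J$, Lemma \ref{odelem}(c) shows that $a(\lambda_J)=r$ and $\varphi(\cdot,\lambda_J)\ge1$ on $[0,r]$. Hence $v\le e^{\lambda_J(s-\vartheta_J)}\varphi(\cdot,\lambda_J)$ on $\overline{B_r}$, with $\vartheta_J=-\lambda_J^{-1}\log P(\lambda_J)$. Apply Lemma \ref{descent} at $a(\lambda_j)$ for $j=J-1,\dots,0$. We get $v(s,0)\le e^{\lambda_0(s-\vartheta_0)}$, where
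\[
\vartheta_0=\vartheta_J+\sum_{j<J}\big(D(r,\lambda_j)-\log P(\lambda_j)\big)\Big(\frac1{\lambda_j}-\frac1{\lambda_{j+1}}\Big).
\]
As $J\to\infty$ and then $q\downarrow1$, this tends to $\tau(r)-\int_{\lambda_0}^\infty\lambda^{-2}\log P(\lambda)\dd\lambda$.
\end{proof}

Suppose that $\tau(\infty)=\infty$. The decreasing limit of the $u_r$ is then a nonnegative solution of \eqref{E} which vanishes at the origin at all times. By the strong maximum principle it vanishes identically. So there is no explosion from any compactly supported measure, and Lemma \ref{persist} applies. The Borel--Cantelli lemma, along radii $r_n$ with $\tau(r_n)=n$, gives the bound $\zeta_r\ge\tau(r)-C\log\tau(r)$ in Theorem \ref{T1}.

\subsection{The mass}
Assume \eqref{test}. For $i=1$ let $f\equiv1$. For $i=2$ choose $\rho$ with $B\subset B_{\rho-1}$, and let $f$ be smooth and radial with $1_{B_\rho}\le f\le1_{B_{\rho+1}}$.

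\begin{proposition}\label{massup}
There is a constant $C_1\ge2$ such that, for large $n$ and $t'=n+C_1\sqrt n$,
\[
P_{\delta_0}\Big(\int_0^n\langle f,X_s\rangle\dd s\ge e^{\Gamma_i(t')}\Big)\le e^{-c\sqrt n}.
\]
\end{proposition}

\begin{proof}
Choose $r$ with $\tau(r)=n+\sqrt n$. By Proposition \ref{spreadup} we may replace $X$ by $X^r$. Put
\[
\theta=e^{-\Gamma_i(t')},\qquad q=1+n^{-1/2},\qquad\lambda_j=\lambda_0q^j,\qquad x_j=r\wedge R(\lambda_j).
\]
Let $J$ be the first index with $x_J=r$. Let $u^j$ solve \eqref{E} in $B_{x_j}$ with source $\theta f$ and zero data. By \eqref{LL}, it suffices to show that $u^J(n,0)\le e^{-c\sqrt n}$. By \eqref{semigroup} and \eqref{Gobv},
\[
u^0(n,0)\le C\theta e^{\lambda_0n}\le Ce^{-\lambda_0\sqrt n}.
\]
So it remains to bound $u^J-u^0$.

For $j<J$ we have $x_j=R(\lambda_j)$. Also $x_{j+1}\le Cn\sqrt{\lambda_j}$ by \eqref{rtau}, and $\lambda_{j+2}-\lambda_c(x_{j+1})\ge\lambda_0n^{-1/2}$. We write $P_j$ for factors of the form $(n\lambda_j)^C$. Such a factor bounds $u^J$ on $B_{x_j}$. It also bounds the constant in Lemma \ref{odelem}(b) for $\lambda=\lambda_{j+2}$ and $b\le x_{j+1}$.

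\emph{Step 1: one level.} Fix $j<J$, and write $\lambda=\lambda_{j+2}$, $b=x_{j+1}$, $\varphi=\varphi(\cdot,\lambda)$. The resolvent $Gf=\int_0^\infty e^{-\lambda s}T^b_sf\dd s$ is given by
\[
Gf(x)=2\int_0^b\varphi(x\wedge x')\varphi(x\vee x')\int_{x\vee x'}^b\Big(\frac{x'}{x''}\Big)^{d-1}\frac{\dd x''}{\varphi(x'')^2}\,f(x')\dd x' .
\]
By Lemma \ref{odelem}(b),
\[
Gf(x)\le P_j\int_0^b\frac{\varphi(x\wedge x')}{\varphi(x\vee x')}f(x')\dd x'\le P_je^{C\sqrt\lambda}\varphi(x)^{1-i}.
\]
For $i=2$ we have also used that $\varphi\le e^{C\sqrt\lambda}$ on the support of $f$.

Now $u^{j+1}(s,\cdot)\le\theta e^{\lambda s}Gf$. On $B_{x_j}$, the difference $w_j=u^{j+1}-u^j\ge0$ is a subsolution of the linear equation without source, and it starts from zero. The maximum principle gives
\[
w_j(s,\cdot)\le\theta P_je^{\lambda s+C\sqrt\lambda}\varphi(x_j)^{-i}\varphi(\cdot)\quad\text{on }B_{x_j}.
\]
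Since $\dot g\ge0$, Lemma \ref{odelem}(b) gives $\varphi(x_j)\ge P_j^{-1}e^{M(\lambda_j)}$. By definition, $\Gamma_i(t')\ge\lambda_j(t'-\Theta(\lambda_j))-iM(\lambda_j)$. Therefore
\begin{equation}\label{wj}
w_j(s,\cdot)\le e^{\lambda_{j+2}(s-\omega_j)}\varphi(\cdot,\lambda_{j+2}),\qquad\omega_j:=q^{-2}(t'-\Theta(\lambda_j))-C\log n .
\end{equation}

\emph{Step 2: all levels together.} For $j<J$ let $a_j<x_j$ be the maximizer in $D(\lambda_j)$. The functions $v_j=u^J-u^j$ are linear subsolutions on $B_{x_j}$ which start from zero. They satisfy $v_j\le P_j$, $v_j=w_j+v_{j+1}$ and $v_J=0$. Recall that $a_j$ is nondecreasing in $j$, and note that $I(a_j,\lambda_{j+1})\ge D(\lambda_j)$. By \eqref{wj}, Lemma \ref{descent} and backward induction,
\[
v_j(s,\cdot)\le e^{\lambda_{j+1}(s-\vartheta_j)}\varphi(\cdot,\lambda_{j+1})\quad\text{on }\overline{B_{a_j}},
\]
where $\vartheta_J=\infty$ and
\[
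\vartheta_j=\min(\omega_j,\vartheta_{j+1})-\frac{\log2}{\lambda_{j+2}}+\big(D(\lambda_j)-\log P_j\big)\Big(\frac1{\lambda_{j+1}}-\frac1{\lambda_{j+2}}\Big).
\]
The terms containing $\log2$ and $\log P_j$ add up to at most $C\sqrt n$. As $D$ is nondecreasing,
\[
\sum_{l=0}^jD(\lambda_l)\Big(\frac1{\lambda_{l+1}}-\frac1{\lambda_{l+2}}\Big)\ge q^{-2}\sum_{l=1}^jD(\lambda_l)\Big(\frac1{\lambda_{l-1}}-\frac1{\lambda_l}\Big)\ge q^{-2}\Theta(\lambda_j).
\]
Unrolling the recursion, we find that $\vartheta_0\ge q^{-2}t'-C\sqrt n$. This is at least $n+\sqrt n$ if $C_1$ is large. Hence $v_0(n,0)\le e^{-\lambda_0\sqrt n}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T2}]
Keep $r$ and $t'$ as above. Let $(B',B'')$ be $(B_r,B_{r+1})$ if $i=1$, and $(B_{\rho-1},B_\rho)$ if $i=2$. Let $\chi=\chi(B',B'')$. Stop $X$ when $X_s(\overline{B'})$ first reaches $\chi^{-1}e^{\Gamma_i(t')}$. If this happens by time $n-1$, then by Lemma \ref{persist}(a) the event in Proposition \ref{massup} has conditional probability at least $\frac12$. Hence, almost surely, for all large integers $n$ we have $\zeta_r>n$ and
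\[
\sup_{s\le n-1}\log X_s(\overline{B'})\le\Gamma_i(t')+\log(1/\chi).
\]
For $i=2$, $\chi$ is a constant, and \eqref{Gobv} finishes the proof.

For $i=1$ we have $X_s(\overline{B'})=|X_s|$, and we must absorb the term $\log(1/\chi)=C\log(2r)$. Take $\lambda=\lambda_c(r)$. By \eqref{gI}, $\Theta(\lambda)+M(\lambda)/\lambda\le\tau(r)$. So $\Gamma_1(t')\ge\lambda(t'-\tau(r))\ge\lambda$. By \eqref{rtau} and \eqref{Gobv}, $\Gamma_1(t')\ge c\max\{n,(r/n)^2\}$. Since $\Gamma_1$ is convex and $\Gamma_1(0)\le0$,
\[
\Gamma_1(t'+\sqrt n)-\Gamma_1(t')\ge\frac{\sqrt n}{t'}\,\Gamma_1(t')\ge c\max\{n^{1/2},r^2n^{-5/2}\}.
\]
For large $n$ this exceeds $C\log(2r)$, as one sees by treating $r\le n^3$ and $r>n^3$ separately.
\end{proof}

\section{Lower bounds on speed and growth}\label{S5}

\subsection{The optimal tilt}
Fix $\kappa\in[\frac12,1]$, $r\in[r_0,\infty]$ and $\Lambda\ge\lambda_0$, with $\Lambda<\lambda_c$ if $r=\infty$. Let $a(\cdot)$ be the corresponding maximizer, and put $\bar I(\mu):=I_\kappa(a(\mu),\mu)\ge0$. We call $y$ \emph{admissible} if $y\le r$ and $y<R(\Lambda)$. For such $y$ define
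\begin{gather*}
\lambda(y):=\inf\{\mu\in[\lambda_0,\Lambda]:a(\mu)\ge y\}\qquad(\inf\emptyset:=\Lambda),\\
\sigma(y):=\int_0^y\dot m(z,\lambda(z))\dd z,\qquad
h(y):=\bar I(\lambda_0)+\int_0^y(\kappa\lambda\dot m-m)(z,\lambda(z))\dd z .
\end{gather*}
The population we follow will cross the radius $y$ with tilt $\lambda(y)$, at about time $\sigma(y)$, and with size at least about $e^{h(y)}$. Taking $\kappa<1$ keeps a reserve that pays for the errors.

\begin{lem}[Duality]\label{dual}
\begin{enumerate}
\item[(a)] The function $\lambda(\cdot)$ is nondecreasing and left-continuous, and $\lambda_c(y)<\lambda(y)\le C(1+y)^k$. Also $\sigma(r_0)+h(r_0)\le C$.
\item[(b)] We have $h\ge0$ and $h(a(\Lambda))=0$.
\item[(c)] For admissible $y\ge a(\Lambda)$,
\[
h(y)\ge\Lambda\Big(\kappa\sigma(y)-\int_{\lambda_0}^\Lambda D(r,\mu)\frac{\dd\mu}{\mu^2}\Big)-g(y,\Lambda).
\]
\end{enumerate}
\end{lem}

\begin{proof}
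By \eqref{product}, Lemma \ref{odelem}(a) and $\bar I\ge0$, for $\mu\le\Lambda$ we have
\[
\frac{\kappa\mu}{\mu-\lambda_c(a(\mu))}\le g(a(\mu),\mu)\le a(\Lambda)\sqrt{2\mu}.
\]
So the graph of $a(\cdot)$ over $[\lambda_0,\Lambda]$ lies in a compact subset of $\{(a,\mu):\lambda_c(a)<\mu\}$. This gives $\lambda(y)>\lambda_c(y)$. The upper bound on $\lambda(y)$ comes from Lemma \ref{odelem}(c). The bound at $r_0$ then follows from $\lambda_c(r_0)<0$ and $\bar I(\lambda_0)\le R_0\sqrt{2\lambda_0}$. Monotonicity and left-continuity are clear from the definition. This proves (a).

For nearby $\mu<\mu'$, the increment $\bar I(\mu')-\bar I(\mu)$ lies between the corresponding increments of $I_\kappa(a(\mu),\cdot)$ and of $I_\kappa(a(\mu'),\cdot)$. By the compactness just noted, $\bar I$ is Lipschitz, and
\begin{equation}\label{envelope}
\bar I'(\mu)=(\partial_\lambda I_\kappa)(a(\mu),\mu)\quad\text{for almost every }\mu .
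\end{equation}
Let $\Lambda'=\lambda(y)$, or let $\Lambda'=\Lambda$ if $y\ge a(\Lambda)$. For almost every $\mu\in(\lambda_0,\Lambda')$, the set $\{z\le y:\lambda(z)<\mu\}$ is an interval with endpoints $0$ and $a(\mu)$. For $F=I_\kappa$ or $F=\dot g$, both of which vanish at radius $0$, Fubini's theorem therefore gives
\begin{equation}\label{fubini}
\int_0^y(\partial_rF)(z,\lambda(z))\dd z=F(y,\Lambda')-\int_{\lambda_0}^{\Lambda'}(\partial_\lambda F)(a(\mu),\mu)\dd\mu .
\end{equation}
With $F=I_\kappa$, and using \eqref{envelope}, this becomes
\begin{equation}\label{hform}
h(y)=\bar I(\Lambda')-I_\kappa(y,\Lambda'),
\end{equation}
which proves (b).

By \eqref{envelope}, the derivative of $\bar I(\mu)/\mu$ is $-\kappa\ddot g-I/\mu^2$, evaluated at $(a(\mu),\mu)$. So \eqref{fubini} with $F=\dot g$ and $\Lambda'=\Lambda$ gives
\[
\kappa\sigma(y)=\kappa\dot g(y,\Lambda)+\frac{\bar I(\Lambda)}\Lambda-\frac{\bar I(\lambda_0)}{\lambda_0}+\int_{\lambda_0}^\Lambda I(a(\mu),\mu)\frac{\dd\mu}{\mu^2}.
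\]
By \eqref{hform}, the first two terms on the right add up to $(h(y)+g(y,\Lambda))/\Lambda$. The third term is nonpositive, and $I(a(\mu),\mu)\le D(r,\mu)$. This proves (c).
\end{proof}

\subsection{Following the tilt}
From now on $t$ is large, and
\[
\eps=Kt^{-1/4},\qquad\kappa=1-\eps,\qquad N(y):=t+\int_0^y\lambda(z)\dot m(z,\lambda(z))\dd z .
\]
The constant $K\ge1$ is chosen in the next proof. By Lemma \ref{odelem}(a) and Lemma \ref{dual}(a),
\begin{equation}\label{poly}
y\le CN(y),\qquad\lambda(y)\le CN(y)^k,\qquad\eps N(y)\ge N(y)^{3/4}.
\end{equation}
Thus, for large $t$, any factor that is polynomial in $t$, $y$ and $\lambda(y)$ is at most $e^{\eps N(y)/8}$. All estimates below are uniform in $r$ and $\Lambda$.

\begin{proposition}[Transport]\label{transport}
Let $y\ge r_0$ be admissible, with $\sigma(y)\le t$. Let $u\ge0$ solve \eqref{E} on $\R^d$, and suppose that
\[
u\ge e^{-h(y)-\eps N(y)/2}\quad\text{on }[s_0,s_1]\times\partial B_y .
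\]
Then $u\ge e^{-C\eps t}$ on $[s_0+\sigma(y)+C\eps t,\,s_1]\times B_{R_0}$.
\end{proposition}

\begin{proof}
\emph{Step 1: blocks.} Let $\eta=\eps/16$ and $b_0=r_0$. Given $b_j<y$, put $N_j=N(b_j)$ and $\underline\lambda_j=\lambda(b_j+)$. Let $b_{j+1}$ be the largest $b\le y$ such that
\[
N(b)\le(1+\eta)N_j\qquad\text{and}\qquad\lambda(b)\le2\underline\lambda_j .
\]
Every block $[b_j,b_{j+1}]$ except the last is either \emph{full}, meaning that $N_{j+1}=(1+\eta)N_j$, or satisfies $\underline\lambda_{j+1}\ge2\underline\lambda_j$. So the procedure stops at some $b_n=y$, and by \eqref{poly},
\begin{equation}\label{count}
j\le C\eta^{-1}\log(N_j/t)+C\log N_j,\qquad j\le n .
\end{equation}
Write $\Delta\sigma_j$, $\Delta h_j$ and $\Delta N_j$ for the increments over the $j$th block. Then
\[
\underline\lambda_j\Delta\sigma_j\le\Delta N_j\le2\underline\lambda_j\Delta\sigma_j,\qquad\Delta N_j\le\eta N_j .
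\]
Put $\delta_j=\eta\Delta\sigma_j+1/\underline\lambda_j$ and $t_j=\Delta\sigma_j+\delta_j$. For a full block, $\eta\Delta N_j\ge\eta^2t\ge1$, and so $1/\underline\lambda_j\le2\eta\Delta\sigma_j$. Over the other blocks, the terms $1/\underline\lambda_j$ add up to at most $3/\lambda_0$. Hence
\begin{equation}\label{totaltime}
\sum_{j<n}t_j\le\sigma(y)+C\eps t .
\end{equation}

\emph{Step 2: the first moment in a block.} The function $\mu\mapsto\dot g(b_{j+1},\mu)-\dot g(b_j,\mu)$ is continuous and nonincreasing, and it blows up as $\mu\downarrow\lambda_c(b_{j+1})$. It therefore takes the value $\Delta\sigma_j$ at some $\mu_j\in[\underline\lambda_j,\lambda(b_{j+1})]$ with $\mu_j>\lambda_c(b_{j+1})$. Since $\mu_j\ge\lambda(z)$ for $z\le b_j$, \eqref{product} gives
\begin{equation}\label{gap}
\frac1{\mu_j-\lambda_c(b_{j+1})}\le\dot g(b_j,\mu_j)+\Delta\sigma_j\le\sigma(b_{j+1})\le t .
\end{equation}
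By concavity, $m(z,\mu_j)\le m(z,\lambda(z))+(\mu_j-\lambda(z))\dot m(z,\lambda(z))$. Integrating over the block, we obtain
\[
\mu_j\Delta\sigma_j-g(b_{j+1},\mu_j)+g(b_j,\mu_j)\ge\Delta h_j+\eps\Delta N_j .
\]
Apply Lemma \ref{cross} with $\lambda=\mu_j$ and $\delta=\delta_j$. We have $\mu_j\delta_j\le2\eta\Delta N_j+2$ and $\Delta\sigma_j/\delta_j\le1/\eta$. By \eqref{gap} and \eqref{poly}, $\rho_0\delta_j\ge N_{j+1}^{-C}$. Writing $H=H_{b_{j+1}}$, we get for $|z|=b_j$
\begin{equation}\label{block}
\E_z\big[e^{\int_0^{H}\beta(Y_u)\dd u};\,H\le t_j\big]\ge\exp\{\Delta h_j+\eps\Delta N_j-e_j+1\},
\end{equation}
where $e_j:=2\eta\Delta N_j+C\eta^{-2}+C\log N_{j+1}$. By \eqref{count},
\[
\sum_{l<j}e_l\le2\eta N_j+C\eta^{-3}\log(N_j/t)+Ct^{1/2}\log^2N_j .
\]
The constants here do not depend on $K$. The second term on the right is at most $C(16/K)^4\eta N_j$. The third is $o(\eta N_j)$ as $t\to\infty$, uniformly in $N_j\ge t$. We fix $K$ so large that the whole sum is at most $8\eta N_j=\eps N_j/2$ for large $t$. Then
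\begin{equation}\label{Lj}
L_j:=h(b_j)+\eps N_j-\sum_{l<j}e_l\ge h(b_j)+\tfrac12\eps N_j\ge\tfrac12\eps N_j .
\end{equation}

\emph{Step 3: the nonlinear term.} Suppose that $u\ge e^{-L_{j+1}}$ on $[s',s_1]\times\partial B_{b_{j+1}}$. We claim that $u\ge e^{-L_j}$ on $[s'+t_j,s_1]\times\partial B_{b_j}$.

Let $v$ solve \eqref{E} in $B_{b_{j+1}}$ during $[0,t_j]$, with initial value $0$ and boundary value $e^{-L_{j+1}}$. By comparison, $u(s,\cdot)\ge v(t_j,\cdot)$ for $s\in[s'+t_j,s_1]$. By \eqref{laplace}, Lemma \ref{odelem}(b) and \eqref{gap}, the linear solution with the same data satisfies
\[
\tilde v\le e^{-L_{j+1}+\mu_jt_j}\,\frac{\varphi(\cdot,\mu_j)}{\varphi(b_{j+1},\mu_j)}\le N_{j+1}^Ce^{-L_{j+1}+\mu_jt_j}.
\]
Now $\mu_jt_j\le4\Delta N_j+2\le\eps N_{j+1}/4+2$. So \eqref{Lj} and \eqref{poly} give $t_j\sup(\alpha\tilde v)\le1$. By \eqref{FK} and \eqref{block}, on $\partial B_{b_j}$,
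\[
v(t_j,\cdot)\ge\exp\{-L_{j+1}+\Delta h_j+\eps\Delta N_j-e_j\}=e^{-L_j}.
\]
This proves the claim.

By hypothesis and \eqref{Lj}, $u\ge e^{-L_n}$ on $[s_0,s_1]\times\partial B_y$. Iterating the claim gives $u\ge e^{-L_0}$ on $\partial B_{r_0}$, after the time \eqref{totaltime}. Finally $L_0\le2\eps t$ by Lemma \ref{dual}(a), and Lemma \ref{local}(b) extends the bound to $B_{R_0}$.
\end{proof}

\subsection{The way back}
To contribute to the local mass, the population has to return to the origin.

\begin{lem}[Return estimate]\label{return}
Let $r_0<y<R(\Lambda)$, and suppose that $s:=\dot g(y,\Lambda)\le t$. Then
\[
T^{y+1}_{s+\eps t+3}\,\phi_0\ge\exp\{\Lambda s-g(y,\Lambda)-C\Lambda\eps t\}\quad\text{on }\partial B_y .
\]
\end{lem}

\begin{proof}
Let $U=\{y\le|z|\le y+\frac12\}$ and $s_*=s+\eps t+2$. Start the Brownian motion in $B_{r_0}$, and require the following.
\begin{itemize}
\item It reaches $\partial B_{r_0}$ within time $1$.
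\item It then crosses to $\partial B_y$ as in Lemma \ref{cross}, with $\lambda=\Lambda$ and $\delta=\eps t$.
\item It then stays within distance $1$ of the hitting point, and lies in $U$ at time $s_*$.
\end{itemize}
The first stage has probability at least $c$. In the second stage $\dot g(r_0,\Lambda)\le C$, $g(r_0,\Lambda)\ge-C$, and $\rho_0\delta\ge\eps$ by \eqref{product}. Also $(s/\delta)^2\le\eps^{-2}\le\eps t$. The last stage lasts between $1$ and $2\eps t+C$, and it has probability at least $e^{-C\eps t}$. As $\beta\ge0$, we obtain
\[
T^{y+1}_{s_*}1_U\ge\exp\{\Lambda s-g(y,\Lambda)-C\Lambda\eps t\}\quad\text{on }B_{r_0}.
\]
By symmetry of the semigroup, $\int_UT_{s_*}^{y+1}\phi_0$ obeys the same bound, with a larger $C$. The function $T_{s_*}^{y+1}\phi_0$ is radial. So, after one more unit of time, its value on $\partial B_y$ is at least $c(1+y)^{1-d}$ times this integral. By Lemma \ref{odelem}(a), $y\le Ct\sqrt\Lambda$, and the factor $(1+y)^{1-d}$ can be absorbed.
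\end{proof}

\subsection{Three test functions}

\begin{proposition}\label{tests}
There is a constant $C_2$ such that, for large $t$, the bound
\begin{equation}\label{goal}
S_sf\ge e^{-C_2t^{3/4}}\quad\text{on }B_{R_0},\qquad t+C_2t^{3/4}\le s\le2t,
\end{equation}
holds for each of the following functions $f$. In {\rm(b)} and {\rm(c)} we assume \eqref{test}.
\begin{enumerate}
\item[(a)] $f=\psi_r$, for any $r\ge r_0$ with $\tau(r)\le\kappa t$.
\item[(b)] $f=\theta\psi_y$, for some $y$ and some $\theta\le\chi(B_{y+1},B_{y+2})\,e^{-\Gamma_1(\kappa t)}$.
\item[(c)] $f=\theta\phi_0$, for some $\theta\le e^{1-\Gamma_2(t-C_2t^{3/4})}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y\ge r_0$ be admissible with $\sigma(y)\le t$, and let $\theta=e^{-h(y)-\eps N(y)/4}$. By Lemma \ref{local}(c) and \eqref{poly}, the function $u(s,\cdot)=S_s(\theta\psi_y)$ satisfies the hypothesis of Proposition \ref{transport} on the time interval $[1,2t]$. So \eqref{goal} holds for $\theta\psi_y$.

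(a) Use the tilt for the given $r$, with $\Lambda$ so large that $a(\Lambda)=r$. Then $h(r)=0$. Lemma \ref{dual}(c) and \eqref{gI} give $\kappa\sigma(r)\le\tau(r)$, and hence $\sigma(r)\le t$. Take $y=r$, and note that $\theta\le1$.

(b) Use $r=\infty$, and choose $\Lambda$ with
\[
\Lambda(\kappa t-\Theta(\Lambda))-M(\Lambda)\ge\Gamma_1(\kappa t)-1>0 .
\]
Since $h(a(\Lambda))=0$, Lemma \ref{dual}(c) forces $\sigma(a(\Lambda))<t$. On the other hand, $\sigma(y)\ge\dot g(y,\Lambda)\to\infty$ as $y\uparrow R(\Lambda)$. So there is an admissible $y>a(\Lambda)$ with $\sigma(y)=t$, and $y>r_0$ because $\sigma(r_0)\le C$. By Lemma \ref{dual}(c), $h(y)\ge\Gamma_1(\kappa t)-1$. The factor $e^{-\eps N(y)/4}$ in $\theta$ is at most $e^{-1}\chi(B_{y+1},B_{y+2})$, by \eqref{poly}.

(c) Let $C_3$ be larger than the constant in Lemma \ref{return}. Use $r=\infty$, and choose $\Lambda$ and $\theta$ such that
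\[
\log(1/\theta)=G-C_3\Lambda\eps t\ge\Gamma_2(\kappa t-C_3\eps t)-1,\qquad G:=\Lambda(\kappa t-\Theta(\Lambda))-2M(\Lambda).
\]
By \eqref{Gobv}, $\theta\le e^{-ct}$ and $G>0$.

At $y=a(\Lambda)$ we have $h(y)=0$ and $\kappa\Lambda\dot g(y,\Lambda)\le g(y,\Lambda)$. By Lemma \ref{dual}(c) and $G>0$, it follows that $\sigma(y)+\dot g(y,\Lambda)<t$ at this point. As in (b), there is then an admissible $y>\max(a(\Lambda),r_0)$ with
\[
\sigma(y)+s=t,\qquad s:=\dot g(y,\Lambda).
\]
For this $y$, Lemma \ref{dual}(c) gives
\begin{equation}\label{hG}
h(y)+\Lambda s-g(y,\Lambda)\ge G .
\end{equation}

Let $u$ be the minimal solution of \eqref{E} with initial value $\theta\phi_0$. Let $v\le u$ be the minimal solution with the same initial value when $\alpha$ is replaced by its radial majorant $\bar\alpha=C(1+|z|)^k$. Then $v$ is radial. It is nondecreasing in time, since $\theta\phi_0$ is a subsolution. In particular $\frac12\Delta v+\beta v\ge0$. As $\lambda_c(r_0)<0$, the maximum principle shows that on $B_{r_0}$, $v$ is at most $C$ times its value on $\partial B_{r_0}$. Put $s'=s+\eps t+3$. There are two cases.

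\emph{Case 1: $v(s',\rho)\le(t+\rho)^{-k-1}$ for all $\rho\in[r_0,y+1]$.} Then $\bar\alpha v\le C/t$ on $[0,s']\times B_{y+1}$. By the Feynman--Kac formula, Lemma \ref{return} and \eqref{hG},
\[
v(s',y)\ge c\,\theta\,T^{y+1}_{s'}\phi_0(y)\ge e^{-G+\Lambda s-g(y,\Lambda)}\ge e^{-h(y)}.
\]
So Proposition \ref{transport} applies to $u$ at the radius $y$, on the time interval $[s',2t]$.

\emph{Case 2: $v(s',\rho)>(t+\rho)^{-k-1}$ for some $\rho\in[r_0,y+1]$.} Put $y'=\min(\rho,y)$. By Lemma \ref{local}(b) and \eqref{poly}, $u\ge e^{-\eps N(y')/2}$ on $[s'+1,2t]\times\partial B_{y'}$. Since $h(y')\ge0$, Proposition \ref{transport} applies to $u$ at the radius $y'$.

In both cases \eqref{goal} follows, because $\sigma(y')\le\sigma(y)$ and $\sigma(y)+s'=t+\eps t+3$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Suppose first that $\tau(\infty)<\infty$, and fix a large $t$ with $\kappa t\ge\tau(\infty)$. If $\zeta_r>2t$, then $\langle\psi_r,X_{2t}\rangle=0$. By Proposition \ref{tests}(a) and \eqref{LL2}, $P_{\delta_0}(\zeta_r\le2t)$ is bounded below uniformly in $r$. Thus $X$ explodes. Together with Lemma \ref{taulem} and Section \ref{S4}, this proves the first assertion of Theorem \ref{T1}.

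Now assume \eqref{test}. In view of Section \ref{S4} and Lemma \ref{persist}(b), only the upper bound on $\zeta_r$ and the lower bounds on the mass remain. For a large integer $n$ put
\[
s_n=3\lambda_0^{-1}(C_2+1)n^{3/4},\qquad t=n-s_n-C_2n^{3/4}.
\]
Let $f_n$ be one of the functions in Proposition \ref{tests} for this $t$. Then \eqref{goal} holds for $s=n-s_n$. On the event $\{X_{s_n}(B_{R_0})\ge e^{\lambda_0s_n/3}\}$, the Markov property gives
\[
P\big(\langle f_n,X_n\rangle<1\mid\mathcal F_{s_n}\big)\le e\cdot\exp\big(-\langle S_{n-s_n}f_n,X_{s_n}\rangle\big)\le e\cdot\exp\big(-e^{n^{3/4}}\big).
\]
By Lemma \ref{persist}(b) and the Borel--Cantelli lemma, almost surely on $S$,
\begin{equation}\label{final}
\langle f_n,X_n\rangle\ge1\quad\text{for all large }n .
\end{equation}

\emph{The spread.} Use (a), with a radius $r_n$ satisfying $\tau(r_n)=\kappa t$. Then \eqref{final} gives $\zeta_{r_n}\le n$. Since $\kappa t=n-O(n^{3/4})$, and both $\zeta_r$ and $\tau(r)$ are nondecreasing in $r$, Theorem \ref{T1} follows.

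\emph{The total mass.} Use (b). Then \eqref{final} gives $X_n(\overline{B_{y+1}})\ge1/\theta$. By Lemma \ref{persist}(a), $|X_s|\ge e^{\Gamma_1(\kappa t)}$ for all $s\in[n,n+1]$, except on an event whose probability is summable in $n$.

\emph{The local mass.} Use (c). Then \eqref{final} gives $X_n(B_{R_0})\ge c/\theta$. Choose concentric balls $B'\Subset B''\subset B$, and a nonzero continuous $\psi$ with $0\le\psi\le1_{B'}$. Since $S_1\psi\ge c$ on $B_{R_0}$, \eqref{LL2} and Markov's inequality give $X_{n+1}(B')\ge c/\theta$, except on an event of probability at most $e^{-c/\theta}$. By Lemma \ref{persist}(a), $X_s(B)\ge c/\theta$ for all $s\in[n+1,n+2]$, with an exception of the same size. These probabilities are summable, and the constant factors are absorbed by \eqref{Gobv}. This completes the proof of Theorem \ref{T2}. \qed

\section{Examples}\label{S6}

\begin{proof}[Proof of Corollary \ref{C1}]
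We have $\lambda_c(r)\le\max_{B_r}\beta$. Testing with a small ball at a maximum of $V$ shows that $\lambda_c(r)\sim r^p\max V$. So \eqref{test} holds, and $R(\lambda)\sim v_*\lambda^{1/p}$.

Fix $w<v_*$ and let $\lambda\to\infty$. On $[0,w\lambda^{1/p}]$ we have $\lambda-\beta\ge c\lambda$, and $\beta/\lambda$ varies by $o(1)$ over distances of order $\lambda^{-1/2}$. By comparison with constant potentials, $m/\sqrt\lambda$ stays between two positive constants on $[\frac12,w\lambda^{1/p}]$. Now rescale the Riccati equation
\[
m'+\tfrac{d-1}{r}\,m+m^2=2(\lambda-\beta)
\]
by the factor $\sqrt\lambda$ around any radius in $[1,w\lambda^{1/p}]$. Every subsequential limit is a bounded positive solution of $\tilde m'=\omega^2-\tilde m^2$ on $(-\infty,0]$, for some $\omega>0$. It must therefore be the constant $\omega$. Using also \eqref{mdot}, we get
\[
m\sim\sqrt{2(\lambda-\beta)},\qquad\dot m\sim\frac1{\sqrt{2(\lambda-\beta)}}\qquad\text{uniformly on }[1,w\lambda^{1/p}].
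\]
The interval $[0,1]$ contributes $O(\sqrt\lambda)$ to $g$ and to $I$. Averaging over the periods of $V$, we find that uniformly in $w'\le w$,
\begin{align*}
\lambda^{-\gamma}g(w'\lambda^{1/p},\lambda)&\to\int_0^{w'}\big\langle\sqrt{2(1-v^pV)}\big\rangle\dd v,\\
\lambda^{-\gamma}I(w'\lambda^{1/p},\lambda)&\to\int_0^{w'}\Big\langle\frac{1-2v^pV}{\sqrt{2(1-v^pV)}}\Big\rangle\dd v .
\end{align*}
On $[w\lambda^{1/p},R(\lambda))$, both $g$ and $I$ increase by at most $\sqrt{2\lambda}\,(R(\lambda)-w\lambda^{1/p})$. Letting $w\uparrow v_*$, we conclude that
\[
D(\lambda)\sim A\lambda^\gamma,\qquad M(\lambda)\sim A'\lambda^\gamma .
\]

If $p<2$, then $\lambda\Theta(\lambda)+iM(\lambda)\sim(\frac A{\gamma-1}+iA')\lambda^\gamma$. Maximizing in \eqref{Gamma} gives $\Gamma_i(t)\sim K_it^{\frac{2+p}{2-p}}$. If $p=2$, then $\Theta(\lambda)\sim A\log\lambda$ and $M(\lambda)=O(\lambda)$, so that $\log\Gamma_i(t)\sim t/A$. Apply Theorem \ref{T2}.
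\end{proof}

\begin{example}[Linear mass creation]
Let $\beta(x)=|x|$, in any dimension and with any $\alpha$ allowed by Assumption \ref{A}. Then $\gamma=\frac32$, $A=(2-\sqrt2)/3$ and $A'=2\sqrt2/3$. Almost surely on $S$,
\[
\log|X_t|\sim\frac{t^3}{12},\qquad\log X_t(B)\sim\frac{3-2\sqrt2}{6}\,t^3 .
\]
The first constant agrees with the one found in \cite{BBHHR} for branching Brownian motion on the line. The second limit answers, on the logarithmic scale, the problem posed at the end of Section 5 of \cite{CE}. The upper bound given there for $\log X_t(B)$ has leading term $2t^3$.
\end{example}

\begin{example}[Quadratic mass creation]
If $\beta(x)\sim b|x|^2$, then $A=1/(2\sqrt{2b})$. So $t^{-1}\log\log|X_t|$ and $t^{-1}\log\log X_t(B)$ both tend to $2\sqrt{2b}$ almost surely on $S$. This is the rate obtained in \cite{BBHH} for the total population of branching Brownian motion on the line.
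\end{example}

\begin{rem}
Theorems \ref{T1} and \ref{T2} apply to every sample of a random radial potential that satisfies Assumption \ref{A}. No ergodicity is needed, and $\tau$ and $\Gamma_i$ need not be regularly varying. We do not expect the exponents $\frac12$ and $\frac34$ in the time shifts to be optimal. $\hfill\diamond$
\end{rem}

Radial symmetry of $\beta$ is essential to our argument, since it forces all the mass through the same sequence of bottlenecks. The following question remains open.

\begin{problem}
Without symmetry, the population can choose between different routes to a region where $\beta$ is large. Is there still a closed spectral expression for the delay? The first case to consider is a potential on the line that is unbounded on both sides and not even.
\end{problem}

\begin{thebibliography}{BBHHR}

\bibitem[BBHH]{BBHH} J. Berestycki, \'E. Brunet, J. W. Harris and S. C. Harris, \emph{The almost-sure population growth rate in branching Brownian motion with a quadratic breeding potential}, Statist. Probab. Lett. \textbf{80} (2010), 1442--1446.

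\bibitem[BBHHR]{BBHHR} J. Berestycki, \'E. Brunet, J. W. Harris, S. C. Harris and M. I. Roberts, \emph{Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential}, Stochastic Process. Appl. \textbf{125} (2015), 2096--2145.

\bibitem[BN]{BN} H. Berestycki and G. Nadin, \emph{Spreading speeds for one-dimensional monostable reaction-diffusion equations}, J. Math. Phys. \textbf{53} (2012), 115619.

\bibitem[BK]{BK} A. Bovier and I. Kurkova, \emph{Derrida's generalized random energy models 2: models with continuous hierarchies}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{40} (2004), 481--495.

\bibitem[\v CD]{CD} J. \v Cern\'y and A. Drewitz, \emph{Quenched invariance principles for the maximal particle in branching random walk in random environment and the parabolic Anderson model}, Ann. Probab. \textbf{48} (2020), 94--146.

\bibitem[CE]{CE} Z.-Q. Chen and J. Engl\"ander, \emph{Superdiffusions with large mass creation --- construction and growth estimates}, arXiv:1706.09864.

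\bibitem[Dy]{Dy} E. B. Dynkin, \emph{Diffusions, superdiffusions and partial differential equations}, Amer. Math. Soc., Providence, 2002.

\bibitem[EK]{EK} J. Engl\"ander and A. E. Kyprianou, \emph{Local extinction versus local exponential growth for spatial branching processes}, Ann. Probab. \textbf{32} (2004), 78--99.

\bibitem[EP]{EP} J. Engl\"ander and R. G. Pinsky, \emph{On the construction and support properties of measure-valued diffusions on $D\subseteq\R^d$ with spatially dependent branching}, Ann. Probab. \textbf{27} (1999), 684--730.

\bibitem[Er]{Er} K. B. Erickson, \emph{Rate of expansion of an inhomogeneous branching process of Brownian particles}, Z. Wahrsch. Verw. Gebiete \textbf{66} (1984), 129--140.

\bibitem[GF]{GF} J. G\"artner and M. I. Freidlin, \emph{The propagation of concentration waves in periodic and random media}, Dokl. Akad. Nauk SSSR \textbf{249} (1979), 521--525.

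\bibitem[HH]{HH} J. W. Harris and S. C. Harris, \emph{Branching Brownian motion with an inhomogeneous breeding potential}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{45} (2009), 793--801.

\bibitem[HRS]{HRS} H. Hou, Y.-X. Ren and R. Song, \emph{Invariance principle for the maximal position process of branching Brownian motion in random environment}, arXiv:2206.07950.

\bibitem[IM]{IM} K. It\^o and H. P. McKean, \emph{Diffusion processes and their sample paths}, Springer, Berlin, 1974.

\bibitem[Ke]{Ke} J. T. Kent, \emph{The spectral decomposition of a diffusion hitting time}, Ann. Probab. \textbf{10} (1982), 207--219.

\bibitem[Ma]{Ma} B. Mallein, \emph{Maximal displacement of a branching random walk in time-inhomogeneous environment}, Stochastic Process. Appl. \textbf{125} (2015), 3958--4019.

\bibitem[OR]{OR} M. Ortgiese and M. I. Roberts, \emph{Intermittency for branching random walk in Pareto environment}, Ann. Probab. \textbf{44} (2016), 2198--2263.

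\bibitem[Pi]{Pi} R. G. Pinsky, \emph{Transience, recurrence and local extinction properties of the support for supercritical finite measure-valued diffusions}, Ann. Probab. \textbf{24} (1996), 237--267.

\bibitem[Sh]{Sh} Y. Shiozawa, \emph{Spread rate of branching Brownian motions}, Acta Appl. Math. \textbf{155} (2018), 113--150.

\end{thebibliography}

\end{document}
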